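\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Exact linear response of non integrable Vlasov systems and its validity for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-stationary states of long-range interacting systems are stable solutions of the Vlasov equation. For non integrable mean-field motion, Patelli and Ruffo approximated their response to a weak field $h$ by imposing mass and energy conservation on the linearized equation. We give the exact formula, for regular, chaotic or mixed orbits, and then control the response of the \emph{nonlinear} equation uniformly in time. For stable states that decrease with the single-particle energy, every long time average of the response agrees with a susceptibility that contains all the Casimir constraints, up to an explicit defect of ergodicity. For a slowly applied field and its conjugate observable the bound is sharp. The defect vanishes for motion that is ergodic on energy shells and for the magnetization of the Hamiltonian Mean Field (HMF) model. In these cases the limits $t\to\infty$ and $h\to0$ commute. At the phase transition of the HMF model, where linear theory diverges, we prove that the time-averaged magnetization is of exact order $h^{2/3}$ for all times. This establishes the predicted non-classical exponent $\delta=3/2$.
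\end{abstract}
\maketitle

\section{Introduction}

A system of $N$ particles with long-range forces reaches thermal equilibrium only after a time that grows with $N$. Until then it stays in a quasi-stationary state (QSS), which for $N\to\infty$ becomes a stable stationary solution of the Vlasov equation~\cite{review,BH}. This equation has infinitely many conserved quantities, the Casimirs, so a QSS need not react to an external field as thermodynamics predicts.

Linear response theory for QSSs was developed for homogeneous states in Refs.~\cite{PGNR,Chavanis}, and for integrable inhomogeneous states by Ogawa and Yamaguchi~\cite{OY12}. Stellar dynamics has related formulas, based on action-angle variables~\cite{MT} or on correlation functions~\cite{NT}. Patelli and Ruffo~\cite{PR} proposed a formula for the infinite time response that does not need integrability. It involves two approximations: a zero-frequency term of the resolvent is discarded, and only finitely many conservation laws are restored afterwards. For the Hamiltonian Mean Field (HMF) model~\cite{AR} it works well except near the phase transition.

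All these theories take $h\to0$ first and $t\to\infty$ afterwards. A measurement is made at fixed $h$, where the neglected terms can accumulate. Nonlinear Landau damping controls them for all times near homogeneous states~\cite{MV,FR}, and for small distributions on manifolds with chaotic geodesics~\cite{CHR}. Less is known for inhomogeneous states, even in the HMF model. Their linear theory is well understood~\cite{FHR,BGHP}. On the nonlinear side, Faou, Rousset and Seetohul~\cite{FRS} prove damping up to times of order $1/\varepsilon$ for perturbations of size $\varepsilon$ of states that are flat at the bottom of the well and supported inside the separatrix. At the transition, Ogawa and Yamaguchi~\cite{OY14} predicted $m\propto h^{2/3}$ from a theory that neglects the transient field, and confirmed it numerically.

In this paper we remove both approximations of Ref.~\cite{PR} and go beyond the linearized equation. Two susceptibilities appear: $\chi_P$, built from averages along orbits, and $\chi_S$, built from averages over energy shells. The first is the exact response in the usual order of limits. Our main result, Theorem~1, is that their difference controls the nonlinear response at \emph{all} times. When it vanishes, the formula is exact in any order of limits. This covers the thermal states of the HMF model at every non critical temperature. Theorem~2 treats the critical point.

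We use several earlier ideas. The ordering of susceptibilities by conserved quantities goes back to Kubo, Wilcox, Mazur and Suzuki~\cite{KWMS}. It was applied to the HMF model in Ref.~\cite{OPY} and to quantum quenches in Ref.~\cite{CAS}. For a prescribed Hamiltonian, shell averages underlie the ergodic adiabatic invariant~\cite{Ott}. Our stability estimate is a variant of the energy-Casimir and rearrangement methods~\cite{Holm,LMR}. Restarting a linear spectral estimate on successive time windows is a device from the theory of enhanced dissipation~\cite{CKRZ}.

Section~\ref{s:vlasov} fixes the setting and Section~\ref{s:formula} derives the response formula. Section~\ref{s:constraints} turns the conservation laws into estimates, which give the main result in Section~\ref{s:time}. Section~\ref{s:hmf} deals with the HMF model, and the Appendix with Coulomb and Newton forces.

\section{The Vlasov equation and its linearization}
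\label{s:vlasov}

Positions $q$ belong to the $d$-dimensional torus or, more generally, to a closed connected Riemannian manifold $M$. We write $z=(q,p)$. Integrals without a stated variable are over phase space, with the Liouville measure $dz$. The mean-field Hamiltonian is
\begin{equation}
H[f]=\frac{|p|^2}{2}+V(q)+\phi[f](q),\qquad \phi[f](q)=\int u(q,q')f(z')\,dz',
\end{equation}
where $V$ and the symmetric pair potential $u$ are smooth.

The unperturbed state is $f_0=F(H_0)$, with $H_0=H[f_0]$. We assume
\begin{equation}
F\in C^1(\mathbb R),\quad F'\le0,\quad F(+\infty)=0,\quad F'(E)=O(E^{-\nu})\ \text{ as } E\to+\infty,\quad \nu>2+d/2 .
\label{F}
\end{equation}
This includes the Boltzmann-Gibbs (BG) and Fermi-Dirac distributions, and profiles with a flat top or compact support.

A smooth potential $b(q)$ of strength $h>0$ is switched on over a time $\tau$:
\begin{equation}
\partial_tf+\{f,H[f]-h\lambda(t)b\}=0,\qquad f(0)=f_0,\qquad \lambda(t)=\min(t/\tau,1).
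\label{vlasov}
\end{equation}
Here $\{a,b\}=\partial_qa\cdot\partial_pb-\partial_pa\cdot\partial_qb$, and $\tau=0$ means sudden switching, $\lambda\equiv1$. The force is smooth and bounded a priori, so the usual fixed point argument gives a global solution $f(t)=f_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the volume preserving particle flow. Our results hold for any solution of this form. For a bounded observable $a(z)$ we define the response and the window average
\begin{equation}
g=\frac{f-f_0}{h},\qquad R_a(t)=\int a\,g(t),\qquad [R_a]_{t,T}=\frac1T\int_t^{t+T}R_a(s)\,ds .
\end{equation}
No expansion in $h$ is made in these definitions.

Let $\mu=-F'(H_0)\ge0$. We work in the Hilbert space with product $\langle a,a'\rangle=\int aa'\mu$ and norm $\|\cdot\|$, and use four operators on it.
\begin{itemize}
\item $L=\{\cdot,H_0\}$ is the skew-adjoint generator of the unperturbed flow. The $C^1$ functions of compact support are dense and invariant under the flow, hence a core for $L$~\cite{RS}.
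\item $P$ is the orthogonal projection on $\ker L$. By the mean ergodic theorem, $Pa$ is the infinite time average of $a$ along unperturbed orbits.
\item $S$ is the orthogonal projection on the functions of $H_0$, that is, the average over energy shells. Its range lies in that of $P$, and $\|Sa\|_\infty\le\|a\|_\infty$.
\item $U\gamma=\phi[\mu\gamma]$ is bounded and symmetric.
\end{itemize}
Setting $g=\mu\gamma$ and dropping the terms of order $h$ gives the linear Vlasov equation
\begin{equation}
\partial_t\gamma=-L(\gamma+U\gamma-\lambda b).
\label{linear}
\end{equation}

Our only other hypothesis is the usual formal stability condition. The second variation of the energy must be positive on the space $\cK=\ker S$ of perturbations that respect the Casimirs: for some $\kappa\in(0,1]$,
\begin{equation}
Q(\gamma,\gamma)\ge\kappa\|\gamma\|^2\quad(\gamma\in\cK),\qquad Q(\gamma,\gamma')=\langle\gamma,(1+U)\gamma'\rangle .
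\label{stab}
\end{equation}
This is automatic for a positive semidefinite kernel $u$. We write $|\gamma|_Q^2=Q(\gamma,\gamma)$.

\section{Derivation of the exact response formula}
\label{s:formula}

Let $\Pi$ be an orthogonal projection such that $Q$ is coercive on $\ker\Pi$, and let $\Pi^\perp=1-\Pi$. We define
\begin{equation}
\chi_\Pi(a,b)=\big\langle\Pi^\perp a,\,(1+\Pi^\perp U\Pi^\perp)^{-1}\Pi^\perp b\big\rangle .
\label{chi}
\end{equation}
The constrained formulas of Ref.~\cite{PR} are, up to the sign convention for $h$, the cases where $\Pi=\Pi_1$ projects on the constants and $\Pi=\Pi_2$ on the span of $1$ and $H_0$. Since $\chi_\Pi(b,b)$ is the maximum of $2\langle b,\gamma\rangle-Q(\gamma,\gamma)$ over $\ker\Pi$,
\begin{equation}
\chi_P(b,b)\le\chi_S(b,b)\le\chi_{\Pi_2}(b,b)\le\chi_{\Pi_1}(b,b),
\end{equation}
whenever the last two are defined.

To solve Eq.~\eqref{linear}, let $A=1+S^\perp US^\perp$ on $\cK$ and $\gamma_a=A^{-1}S^\perp a$. Then
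\begin{equation}
Q(\gamma_a,x)=\langle a,x\rangle\quad(x\in\cK),\qquad \chi_S(a,b)=Q(\gamma_a,\gamma_b).
\label{riesz}
\end{equation}
The function $\gamma_a=S^\perp(a-U\gamma_a)$ is bounded. The operator $B=LA$ is skew-adjoint on $\cK$ for the product $Q$, because $A^{1/2}$ conjugates it to $A^{1/2}LA^{1/2}$. Since $LS=0$, the variable $y=\gamma-\lambda\gamma_b$ obeys $\dot y=-By-\dot\lambda\gamma_b$, so
\begin{equation}
y(t)=e^{-tB}y(0)-\int_0^t\dot\lambda(s)\,e^{-(t-s)B}\gamma_b\,ds .
\label{duhamel}
\end{equation}

Let $Z$ be the $Q$-orthogonal projection on $\ker B$. If $\gamma(0)=0$, then $Zy(t)=-\lambda(t)Z\gamma_b$. By the mean ergodic theorem, the time average of $\gamma$ therefore tends to $(1-Z)\gamma_b$.

Now $\ker B=A^{-1}(\ker L\cap\cK)$, and its $Q$-orthogonal complement in $\cK$ is $\ker P$. Hence $(1-Z)\gamma_b$ is the element $\gamma$ of $\ker P$ with $Q(\gamma,x)=\langle b,x\rangle$ for all $x\in\ker P$. This element is $(1+P^\perp UP^\perp)^{-1}P^\perp b$. We conclude that
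\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\langle a,\gamma(t)\rangle\,dt=\chi_P(a,b).
\label{exact}
\end{equation}
Nothing has been assumed about the orbits. The term discarded in Ref.~\cite{PR} is $\lim_{s\downarrow0}s(s-L)^{-1}=P$.

The same calculation gives the quantity that we call the \emph{defect} of $a$:
\begin{equation}
\Delta(a)=\chi_S(a,a)-\chi_P(a,a)=|Z\gamma_a|_Q^2 .
\label{defect}
\end{equation}
It vanishes if and only if $P\gamma_a=0$, that is, when the screened observable $a-U\gamma_a$ has the same average over orbits as over shells.

\section{Constraints}
\label{s:constraints}

We return to the nonlinear equation. Its derivatives may grow without bound, so we use only quantities controlled by the conservation laws.

\subsection{Casimir constraints}

Call $f$ a rearrangement if $f=f_0\circ\Phi^{-1}$, with $\Phi$ a volume preserving bijection, and $f$ has finite kinetic energy. Put
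\[
\cD[f]=\int H_0\,(f-f_0).
\]
We need two inequalities for such $f$.

The function $G(E)=\int_E^\infty F$ is convex. With $\tilde H=H_0\circ\Phi^{-1}$ and any bounded $\varphi(z)$, this gives
\[
G(H_0-\varphi)\ge G(\tilde H)-f\,(H_0-\varphi-\tilde H).
\]
We integrate, using $\int G(\tilde H)=\int G(H_0)$ and $\int f\tilde H=\int f_0H_0$, which are finite by \eqref{F}. Taylor's formula then yields
\begin{equation}
\int\varphi\,(f-f_0)\le\cD[f]+\int\varphi^2\int_0^1(1-s)\,|F'(H_0-s\varphi)|\,ds\,dz .
\label{dual0}
\end{equation}
In particular
\begin{equation}
\int\varphi\,(f-f_0)\le\cD[f]+\tfrac12\|\varphi\|^2+\|\varphi\|_\infty^2\,\eta(\|\varphi\|_\infty),
\label{dual}
\end{equation}
where $\eta(r)=\int\sup_{|s|\le r}|F'(H_0+s)-F'(H_0)|$ tends to zero with $r$ by dominated convergence. Taking $\varphi=\epsilon\sgn(f-f_0)$ and optimizing in $\epsilon$ shows that $\cD\ge0$ and
\begin{equation}
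\|f-f_0\|_{L^1}\le C\sqrt{\cD[f]}\qquad\text{if }\cD[f]\le1 .
\label{L1}
\end{equation}

Next, for $c>0$ the set $\{f>c\}$ has the same volume as $\{f_0>c\}$. The latter is a sublevel set of $H_0$, so among sets of that volume it minimizes the integral of any nondecreasing function $k(H_0)$. Integrating over $c$ gives $\int k(H_0)(f-f_0)\ge0$. For Lipschitz $\theta$, the choices $k(E)=\mathrm{Lip}(\theta)E\pm\theta(E)$ give the second inequality,
\begin{equation}
\Big|\int\theta(H_0)\,(f-f_0)\Big|\le\mathrm{Lip}(\theta)\,\cD[f].
\label{casimir}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $f_n$ be rearrangements, $h_n\to0$, $g_n=(f_n-f_0)/h_n$ and $\cD[f_n]/h_n^2\to D<\infty$. Along a subsequence, $g_n\to\mu\gamma$ weakly in $L^1$, with $\gamma\in\cK$, $\|\gamma\|^2\le2D$ and $\int g_n\phi[g_n]\to\langle\gamma,U\gamma\rangle$. If $\gamma$ is bounded and $\|\gamma\|^2=2D$, the convergence is strong in $L^1$.}

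\smallskip\noindent\emph{Proof.} Apply \eqref{dual} to $h_n\varphi$. Uniformly for $\varphi$ in bounded subsets of $L^\infty$,
\begin{equation}
\int\varphi g_n\le D+\tfrac12\|\varphi\|^2+o(1).
\label{scaled}
\end{equation}
For a set $Y$ and a constant $k>0$, the choice $\varphi=k\mathbf 1_Y\sgn g_n$ gives
\[
\int_Y|g_n|\le D/k+\tfrac k2\int_Y\mu+o(1),
\]
uniformly in $Y$. Since $\mu\in L^1$, the $g_n$ are bounded in $L^1$, uniformly integrable and tight. By the Dunford-Pettis theorem a subsequence has a weak limit $g$.

Passing to the limit in \eqref{scaled} and rescaling $\varphi$ gives $|\int\varphi g|\le\sqrt{2D}\,\|\varphi\|$. Hence $g=\mu\gamma$ with $\|\gamma\|^2\le2D$. By \eqref{casimir}, $\int\theta(H_0)g_n=O(h_n)$ for bounded Lipschitz $\theta$. These functions of $H_0$ are dense in the range of $S$, so $S\gamma=0$. The potentials $\phi[g_n]$ are equicontinuous and converge pointwise to $U\gamma$, hence uniformly. This gives the limit of $\int g_n\phi[g_n]$.

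For the last claim, insert $\varphi=\gamma+\epsilon\sgn(g_n-\mu\gamma)$ in \eqref{scaled}. The terms without $\epsilon$ cancel in the limit, leaving $\limsup\|g_n-\mu\gamma\|_{L^1}\le\frac\epsilon2\int\mu$ for every $\epsilon>0$. \hfill$\square$

\subsection{Energy constraint}

The internal energy $\cE[f]=\int(|p|^2/2+V+\phi[f]/2)f$ satisfies
\[
\cE[f]-\cE[f_0]=\cD[f]+\tfrac12\int(f-f_0)\,\phi[f-f_0].
\]
In the setting of Lemma~1 we thus have
\begin{equation}
\frac{\cE[f_n]-\cE[f_0]}{h_n^2}\to\tfrac12|\gamma|_Q^2+\big(D-\tfrac12\|\gamma\|^2\big).
\label{Elimit}
\end{equation}
It follows that, for some $D_0\in(0,1]$, all rearrangements obey
\begin{equation}
\cE[f]-\cE[f_0]\ge\tfrac\kappa2\cD[f]\qquad\text{if }\cD[f]\le D_0 .
\label{coercive}
\end{equation}
Otherwise there would be counterexamples with $h_n^2=\cD[f_n]\to0$, where $h_n>0$ by \eqref{L1}. For them $D=1$, and by \eqref{stab} the limit \eqref{Elimit} is at least $1-(1-\kappa)\|\gamma\|^2/2\ge\kappa$, a contradiction.

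Along a solution of \eqref{vlasov}, $d\cE/dt=h^2\lambda\dot R_b$. Therefore
\begin{equation}
\frac{\cE[f(t)]-\cE[f_0]}{h^2}=\lambda(t)R_b(t)-\int_0^t\dot\lambda R_b\,ds .
\label{balance}
\end{equation}
Let $\cD^*(t)$ be the maximum of the continuous function $\cD[f(s)]$ on $[0,t]$. As long as $\cD^*\le D_0$, Eqs.~\eqref{L1}, \eqref{coercive} and \eqref{balance} give $\cD^*\le Ch\sqrt{\cD^*}$. For small $h$ the value $D_0$ is then never reached, and
\begin{equation}
\cD[f(t)]\le Ch^2,\qquad\|g(t)\|_{L^1}\le C\qquad\text{for all }t\ge0,\ \tau\ge0 .
\label{apriori}
\end{equation}

We now introduce the deviation from the shell formula and the excess work,
\begin{equation}
r_a=R_a-\lambda\chi_S(a,b),\qquad W=\frac{\cE[f]-\cE[f_0]}{h^2}-\lambda R_b+\frac{\lambda^2}2\chi_S(b,b).
\end{equation}
By \eqref{apriori}, $r_a$ is bounded uniformly in $h$, $\tau$ and $t$. The balance \eqref{balance} becomes
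\begin{equation}
W(t)=\tfrac12\chi_S(b,b)\quad(\tau=0),\qquad W(t)=-\frac1\tau\int_0^{\min(t,\tau)}r_b\,ds\quad(\tau>0).
\label{W}
\end{equation}

\subsection{Implementation of the constraints}

The next statement says that the dynamics is linear on every time window of fixed length, however late it starts.

\medskip\noindent\textbf{Lemma 2.} \emph{Consider solutions with parameters $h_n\to0$ and $\tau_n$, and arbitrary times $t_n\ge0$. Suppose that $\lambda_n(t_n+s)\to\ell(s)$ for $s\ge0$, with $\ell$ Lipschitz. Along a subsequence, $g_n(t_n+s)\to\mu\gamma(s)$ weakly in $L^1$ for every $s\ge0$. The function $y=\gamma-\ell\gamma_b$ lies in $\cK$ and obeys \eqref{duhamel} with $\ell$ in place of $\lambda$. Moreover, with $D=\lim\cD[f_n(t_n)]/h_n^2$,}
\begin{equation}
\lim W_n(t_n)=\tfrac12|y(0)|_Q^2+\big(D-\tfrac12\|\gamma(0)\|^2\big)\ge\tfrac12|y(0)|_Q^2 .
\label{Wlimit}
\end{equation}

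\noindent\emph{Proof.} For $\zeta\in C^1_c$ and $\psi=\phi[g]-\lambda b$, Eq.~\eqref{vlasov} gives exactly
\begin{equation}
\frac d{dt}\int\zeta g=\int(L\zeta)\,g+\langle L\zeta,\psi\rangle+h\int\{\zeta,\psi\}\,g .
\label{weak}
\end{equation}
By \eqref{apriori}, the right side is bounded and its last term is $O(h)$, uniformly in time. Apply the Arzel\`a-Ascoli theorem to $s\mapsto\int\zeta g_n(t_n+s)$ for a countable dense family of $\zeta$. Together with Lemma~1, this gives one subsequence that converges weakly for every $s$. The limit $\gamma(s)$ is bounded and weakly continuous in $\cK$.

Dominated convergence in the integrated form of \eqref{weak} yields
\[
\frac d{ds}\langle\zeta,\gamma\rangle=\langle L\zeta,\gamma+U\gamma-\ell b\rangle=\langle L\zeta,Ay\rangle ,
\]
where we used $L\zeta\in\cK$. By the core property this holds on the whole domain of $L$. Taking $\zeta=Ax$, with $x$ in the domain of $B$, we get
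\[
\frac d{ds}Q(x,y)=Q(Bx,y)-\dot\ell\,Q(x,\gamma_b).
\]
Differentiating $Q(e^{(t-s)B}x,y(s))$ in $s$ and integrating over $[0,t]$ gives \eqref{duhamel}. Finally, \eqref{Wlimit} follows from \eqref{Elimit} and \eqref{riesz} by completing the square. \hfill$\square$

\section{Time asymptotic behaviour}
\label{s:time}

Limits written under a single sign are joint limits. No relation between the parameters is assumed, so they include the order in which $T\to\infty$ is taken first.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume \eqref{F} and \eqref{stab}, and let $a$ be bounded. The solutions of the nonlinear equation \eqref{vlasov} have the following properties.}

\emph{(i) For every fixed $\tau\ge0$,}
\begin{equation}
\lim_{T\to\infty}\,\lim_{h\to0}\,[R_a]_{0,T}=\chi_P(a,b).
\end{equation}

\emph{(ii) For sudden switching,}
\begin{equation}
\limsup_{h\to0,\;T\to\infty}\ \sup_{t\ge0}\big|[R_a]_{t,T}-\chi_S(a,b)\big|\le\sqrt{\Delta(a)\,\chi_S(b,b)} .
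\end{equation}

\emph{(iii) For slow switching,}
\begin{equation}
\limsup_{h\to0,\;\tau,T\to\infty}\ \sup_{t\ge0}\big|[R_a-\lambda\chi_S(a,b)]_{t,T}\big|\le\sqrt{\Delta(a)\,\Delta(b)},
\end{equation}
\emph{with equality when $a=b$.}

\emph{(iv) One has $\Delta(b)=0$ if and only if}
\begin{equation}
\lim_{h\to0,\;\tau\to\infty}\ \sup_{t\ge0}\ \frac1h\big\|f(t)-f_0-h\lambda(t)\,\mu\gamma_b\big\|_{L^1}=0 .
\label{strong}
\end{equation}

\emph{(v) If $\gamma_a$ is $Q$-orthogonal to all complex eigenvectors of $B$, then for sudden switching $\sup_{t\ge0}[r_a^2]_{t,T}\to0$ as $h\to0$, $T\to\infty$.}

\medskip
Part (i) follows from Lemma~2 with $t_n=0$. Then $\gamma(0)=0$, so the limit does not depend on the subsequence, and \eqref{exact} applies. We prove the other parts in turn.

\subsection{Estimate on one window}

By the mean ergodic theorem and \eqref{defect},
\[
N_{T_0}(a):=\Big|\frac1{T_0}\int_0^{T_0}e^{sB}\gamma_a\,ds\Big|_Q\longrightarrow\sqrt{\Delta(a)}\qquad(T_0\to\infty).
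\]
Fix $T_0$ and a sequence $h_n\to0$, with either $\tau_n\equiv0$ or $\tau_n\to\infty$. We claim that
\begin{equation}
\big|[r_a]_{t,T_0}\big|\le N_{T_0}(a)\sqrt{2|W(t)|}+o(1)\qquad\text{uniformly in }t\ge0 .
\label{window}
\end{equation}
If not, the inequality fails by a fixed amount along a subsequence, at some times $t_n$. After a further extraction, Lemma~2 applies with constant $\ell$, and
\begin{equation}
r_a(t_n+s)\to\langle a,y(s)\rangle=Q\big(e^{sB}\gamma_a,y(0)\big).
\label{rlimit}
\end{equation}
We average over $s\in[0,T_0]$. The Cauchy-Schwarz inequality and \eqref{Wlimit} then give a contradiction. The state $y(0)$ at the start of the window is unknown, but only its norm enters, and the energy balance controls that norm.

A window of length $T$ splits into windows of length $T_0$ and a remainder. Since $r_a$ is bounded,
\begin{equation}
\sup_t|[r_a]_{t,T}|\le\sup_t|[r_a]_{t,T_0}|+CT_0/T .
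\label{split}
\end{equation}
Let $T_n\to\infty$. Taking first $n\to\infty$ and then $T_0\to\infty$, we obtain
\begin{equation}
\limsup_n\,\sup_t|[r_a]_{t,T_n}|\le\sqrt{\Delta(a)}\ \limsup_n\,\sup_t\sqrt{2|W_n(t)|}.
\label{master}
\end{equation}

\subsection{Sudden switching}

Here $2W=\chi_S(b,b)$, so \eqref{master} is part (ii).

For (v), the mean square over $[0,T_0]$ of the limit \eqref{rlimit} is a quadratic form in $y(0)$. Bounding it by its Hilbert-Schmidt norm, we find that it is at most
\[
\chi_S(b,b)\Big(\frac1{T_0^2}\int_0^{T_0}\!\!\int_0^{T_0}Q\big(\gamma_a,e^{(s-s')B}\gamma_a\big)^2ds\,ds'\Big)^{1/2}.
\]
The times $t_n$ are arbitrary, so this also bounds $\limsup_n\sup_t[r_a^2]_{t,T_0}$. By hypothesis the spectral measure of $\gamma_a$ has no atoms. Wiener's theorem~\cite{RS} states that the Fourier transform of such a measure tends to zero in mean square. The bound therefore vanishes as $T_0\to\infty$, and \eqref{split}, applied to $r_a^2$, proves (v).

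\subsection{Slow switching}

Let $\tau_n\to\infty$ and put $x_n(s)=W_n(s\tau_n)$ for $0\le s\le1$. By \eqref{W} these functions are uniformly Lipschitz, so a subsequence converges uniformly to some $x$. Split the integral in \eqref{W} into windows of length $T_0$ and use \eqref{window} on each:
\[
|x_n(s)|\le N_{T_0}(b)\,\frac{T_0}{\tau_n}\sum_{0\le j<\lfloor s\tau_n/T_0\rfloor}\sqrt{2|x_n(jT_0/\tau_n)|}+o(1).
\]
The right side is a Riemann sum. Letting $n\to\infty$ and then $T_0\to\infty$ gives
\[
|x(s)|\le\sqrt{\Delta(b)}\int_0^s\sqrt{2|x(s')|}\,ds'=:X(s).
\]
For $\epsilon>0$ the derivative of $\sqrt{2(X+\epsilon)}$ is at most $\sqrt{\Delta(b)}$. Hence $2|x(s)|\le\Delta(b)s^2$. Since $W$ is constant after the ramp and the argument applies to every subsequence,
\begin{equation}
\limsup_n\,\sup_t\,2|W_n(t)|\le\Delta(b).
\label{Wslow}
\end{equation}
With \eqref{master}, this proves the inequality in (iii).

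By (i), $\lim_T\lim_h[r_b]_{0,T}=-\Delta(b)$ for each $\tau$. A diagonal sequence therefore attains the bound when $a=b$. This also shows that \eqref{strong} fails if $\Delta(b)>0$.

If $\Delta(b)=0$, then $W_n(t_n)\to0$ for any times $t_n$, by \eqref{Wslow}. Both nonnegative terms in \eqref{Wlimit} must vanish. Thus $\gamma(0)=\ell\gamma_b$, which is bounded, and $\|\gamma(0)\|^2=2D$. By Lemma~1 the convergence of $g_n(t_n)$ is strong in $L^1$. This proves (iv) and completes the proof of Theorem~1. \hfill$\square$

\subsection{Ergodic and mixed phase spaces}

If the unperturbed motion is ergodic on almost every shell where $F'\ne0$, then $P=S$ and all defects vanish. The formula $\chi_S$ is then exact for every observable and in every order of limits. Its evaluation needs only microcanonical averages.

For an inhomogeneous chaotic example, take $M$ of negative curvature, $u$ positive semidefinite and any smooth total potential $\Psi$. The motion at energy $E$ is a time change of the geodesic flow of the metric $(E-\Psi)\,ds^2$. Above some $E_*$ this metric is negatively curved, so its geodesic flow is ergodic~\cite{Anosov}. It suffices to take $F$ constant below $E_*$ and $V=\Psi-\phi[f_0]$.

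For a mixed phase space, part (iii) confines the averaged response $R_b$ after a slow ramp to the interval
\[
\big[\chi_P(b,b),\ \chi_P(b,b)+2\Delta(b)\big],
\]
up to $o(1)$ and for all times. The lower end is attained. This remains true whatever slow diffusion the field causes across the invariant structures.

\section{Response formula for the HMF model}
\label{s:hmf}

In the HMF model $q$ is an angle, $V=0$ and $u=1-\cos(q-q')$. We take $a=b=\cos q$ and measure $q$ from the direction of the spontaneous magnetization $m_0\ge0$. The solution is unique~\cite{BH}, so it keeps the symmetry $(q,p)\to(-q,-p)$. It therefore also solves \eqref{vlasov} with $u=-\cos q\cos q'$, and we use this kernel. The particles move with Hamiltonian $p^2/2-(m+h\lambda)\cos q$, where $m(t)=\int f\cos q$, and $H_0=p^2/2-m_0\cos q$.

\subsection{Away from the transition}

Put $c=S^\perp\cos q$ and $\Lambda=\|c\|^2$. Then $Ax=x-\langle c,x\rangle c$, and \eqref{stab} is equivalent to $\Lambda<1$. Almost every shell is one orbit, or two orbits exchanged by $p\to-p$. Hence $P\cos q=S\cos q$, and
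\begin{equation}
\Delta(\cos q)=0,\qquad\gamma_b=\frac c{1-\Lambda},\qquad\chi_P=\chi_S=\frac\Lambda{1-\Lambda}.
\end{equation}
This is the susceptibility of Ref.~\cite{OY12}. By Theorem~1 it holds for the nonlinear dynamics at all times: on average after sudden switching, and without averaging under slow switching.

If $F'<0$ everywhere, as for the BG and Fermi-Dirac distributions, part (v) applies too. The absence of undamped modes is known~\cite{FHR,BGHP}, and here is a short proof. The eigenvalue zero is excluded by $Z\gamma_b=0$. By complex conjugation it remains to consider $By=i\omega y$ with $\omega>0$. Let $\alpha=\langle c,y\rangle=Q(\gamma_b,y)$ and $x=Ay$, so that
\[
(L-i\omega)x=i\omega\alpha c .
\]
On the rotating orbits with $p>0$ one has $L=\Omega(E)\partial_\vartheta$, where $\vartheta$ is the angle variable measured from $q=0$. The frequency $\Omega$ is smooth and takes every positive value. The first Fourier coefficients obey $(\Omega-\omega)x_1=\omega\alpha c_1$. Now $c_1(E)>0$, because $\cos q$ is even in $\vartheta$ and strictly decreasing on $(0,\pi)$. If $\alpha\ne0$, then $x_1$ is not square integrable near the energy where $\Omega=\omega$. Hence $\alpha=0$.

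We conclude that, after sudden switching,
\begin{equation}
\lim_{h\to0,\;T\to\infty}\ \sup_{t\ge0}\ \frac1T\int_t^{t+T}\Big(\frac{m(s)-m_0}h-\frac\Lambda{1-\Lambda}\Big)^2ds=0 .
\label{hmfresult}
\end{equation}

For BG equilibrium at inverse temperature $\beta$ we have $\mu=\beta f_0$. In terms of modified Bessel functions,
\[
\Lambda\le\|\Pi_1^\perp\cos q\|^2=\beta\,(I_1/I_0)'(\beta m_0).
\]
For $\beta<2$ the right side is $\beta/2<1$. For $\beta>2$ it is the slope of the strictly concave map $m\mapsto(I_1/I_0)(\beta m)$ at its positive fixed point, which is again less than one. Thus \eqref{hmfresult} holds for every $\beta\ne2$.

For $\beta>2$ the function $S\cos q$ is bounded and not constant, so it is not affine in $H_0$. The mass and energy formula of Ref.~\cite{PR} is therefore strictly larger than the true long-time response throughout the inhomogeneous phase. The behaviour $1-\Lambda\propto(\beta-2)^{1/4}$ near the transition was obtained in Ref.~\cite{OPY}. By \eqref{hmfresult}, the resulting exponent $\gamma_-=1/4$ also governs the nonlinear equation at infinite time.

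\subsection{At and near the transition}

Let now $m_0=0$, so that $\Lambda=\|\cos q\|^2$ and the transition is at $\Lambda=1$. We assume that $F\in C^2$ and that, for some constant $K$,
\begin{equation}
\tfrac12\le\Lambda\le1,\qquad F'(0)\le-1/K,\qquad|F'(E)|+|F''(E)|\le K(2+E)^{-3}\quad(E\ge-1).
\label{crit}
\end{equation}
One value of $K$ serves for all the BG states with $1\le\beta\le2$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume \eqref{F} and \eqref{crit}, and switch the field on suddenly. There are positive $C_0$ and $h_0$, depending only on $K$, such that for $h\le h_0$, $t\ge0$ and $T\ge C_0h^{-1/3}$,}
\begin{equation}
0\le m(t)\le\frac{C_0\,h}{1-\Lambda+h^{1/3}},\qquad[m]_{t,T}\ge\frac{C_0^{-1}\,h}{1-\Lambda+h^{1/3}} .
\label{isotherm}
\end{equation}
\emph{In particular, at $\Lambda=1$ all these averages are of exact order $h^{2/3}$.}

\smallskip\noindent\emph{Proof.} All constants below depend only on $K$. The balance \eqref{balance} reads $\cD=m^2/2+hm$, and \eqref{crit} gives $\eta(r)\le Cr$ for $r\le1$. Write
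\[
f=f_0+\frac m\Lambda\,\mu\cos q+w,\qquad\text{so that}\quad\int w\cos q=0 .
\]
For small $|m|$ and $\|\xi\|_\infty$, Eq.~\eqref{dual} with $\varphi=(m/\Lambda)\cos q+\xi$ becomes
\begin{equation}
\int\xi w+\frac{1-\Lambda}{2\Lambda}m^2\le hm+\tfrac12\|\xi\|^2+C\big(|m|+\|\xi\|_\infty\big)^3 .
\label{key}
\end{equation}

\emph{Upper bound.} The distribution cannot exceed $F(0)$, whereas its linear approximation does so near $p=0$. Consider the set
\[
Y=\{p^2\le|m|/2,\ \sgn(m)\cos q\ge1/2\},\qquad|Y|=\tfrac{2\pi}3\sqrt{2|m|}.
\]
On $Y$, for small $|m|$,
\[
w\le F(0)-F(p^2/2)-\tfrac12|m|\mu\le-\tfrac14|F'(0)|\,|m|+Cm^2\le-\frac{|m|}{8K}.
\]
Take $\xi=-|m|\mathbf 1_Y/(8K^2)$. Since $\mu\le K$,
\[
\int\xi w-\tfrac12\|\xi\|^2\ge\frac{m^2|Y|}{128K^3}.
\]
This is of order $|m|^{5/2}$ and absorbs the cubic term in \eqref{key}. So there are $m_*,C_1>0$ such that
\begin{equation}
\tfrac12(1-\Lambda)m^2+C_1^{-1}|m|^{5/2}\le hm\qquad\text{whenever }|m|\le m_* .
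\end{equation}
This implies $m\ge0$, $(1-\Lambda)m\le2h$ and $m\le(C_1h)^{2/3}$. Since $m(0)=0$ and $m$ is continuous, for small $h$ the value $m_*$ is never reached. The first part of \eqref{isotherm} follows.

\emph{Lower bound.} Put $\epsilon=h^{1/3}$, $k(p)=p/(p^2+\epsilon^2)$ and $\zeta=k(p)\sin q$. By parity, $\int\zeta f=\int\zeta w$. The Vlasov equation gives
\[
\frac d{dt}\int\zeta w=\int f\,\big[pk\cos q-(m+h)k'\sin^2q\big].
\]
Let $J=\pi\int pk\,\mu\,dp$. Then $\Lambda-\pi^2K\epsilon\le J\le\Lambda$, so $J\ge1/3$ for small $h$. After an integration by parts, $f_0$ contributes $-(m+h)J$ to the right side. The term $(m/\Lambda)\mu\cos q$ contributes $mJ/\Lambda$. Using $\int w\cos q=0$, we obtain
\begin{equation}
\frac d{dt}\int\zeta w=J\Big(\frac{1-\Lambda}\Lambda m-h\Big)+\int vw,\qquad v=(pk-1)\cos q-(m+h)k'\sin^2q .
\label{virial}
\end{equation}

The upper bound gives $m+h\le C\epsilon^2$, and $|k'|\le(p^2+\epsilon^2)^{-1}$. Hence both $\xi_0=v$ and $\xi_0=\epsilon\zeta$ obey $|\xi_0|\le C\epsilon(p^2+\epsilon^2)^{-1/2}$. It follows that $\|\xi_0\|_\infty\le C$ and $\|\xi_0\|^2\le C\epsilon$. For $0<\sigma\le1$, Eq.~\eqref{key} with $\xi=\pm\sigma\epsilon^2\xi_0$ yields
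\[
\Big|\int\xi_0w\Big|\le\frac{\epsilon m}\sigma+Ch\Big(\sigma+\frac\epsilon\sigma\Big).
\]
With $\sigma=1$ this shows that $|\int\zeta w|\le C\epsilon^2$ at all times. Averaging \eqref{virial} over $[t,t+T]$ now gives
\[
\frac h3\le\Big(1-\Lambda+\frac\epsilon\sigma\Big)[m]_{t,T}+Ch\Big(\sigma+\frac\epsilon\sigma+\frac1{\epsilon T}\Big).
\]
Choose $\sigma$ small, then $h_0$ small and $C_0$ large, so that the last term is at most $h/6$. This proves the second part of \eqref{isotherm}. \hfill$\square$

\section{Conclusions}

The exact response of a stable QSS is given by Eq.~\eqref{chi} with the orbit average $P$, whether or not the motion is integrable. The susceptibilities of Patelli and Ruffo are upper bounds on it. The Casimirs and the energy balance keep the nonlinear dynamics within the linear regime on every time window, and the defect $\Delta$ limits how far the response can drift from one window to later ones. For ergodic motion and for the HMF model no drift occurs at order $h$. At the HMF transition the same inequalities give $\delta=3/2$, together with the crossover to linear response at $1-\Lambda\sim h^{1/3}$.

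Theorem~1 gives no rate of convergence, and after sudden switching it concerns time averages. When $\Delta(a)>0$ it brackets the response at fixed $h$ and infinite time, but does not determine it. Theorem~2 fixes the critical exponent but not the amplitude. These questions, and the case of non monotone distributions, are left open.

\appendix
\section{Coulomb and Newton interactions}

Let $d\le3$, and let $u$ be a multiple, of either sign, of the zero-mean Green function of the Laplacian on $M$. Assume \eqref{F}, \eqref{stab} and $H_0\in C^2$. Then Theorem~1 holds for all global solutions that are transported by a volume preserving flow, obey the balance \eqref{balance} and have $\cD[f(t)]$ continuous. We do not address their existence. The smoothness of $u$ entered the proof at three points.

First, $U$ and $\gamma_a$ must be bounded. The density $\int\mu\gamma\,dp$ has $L^2$ norm at most $C\|\gamma\|$, because $\int\mu\,dp$ is bounded. Elliptic regularity and the embedding $H^2\subset L^\infty$ give $\|U\gamma\|_\infty\le C\|\gamma\|$, which suffices.

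Second, the potentials must converge in Lemma~1. The values of $F$ below $\min H_0$ play no role, so we may take $F$ constant near $-\infty$. Then, for $d\le3$ and all real $y$,
\[
\int|F'(|p|^2/2+y)|\,dp\le C(1+|y|^{1/2}).
\]
For $\varphi=\varphi(q)$ and $\rho=\int(f-f_0)\,dp$, Eq.~\eqref{dual0} gives
\[
\int\varphi\rho\,dq\le\cD+C\int\big(\varphi^2+|\varphi|^{5/2}\big)\,dq .
\]
Taking the supremum over bounded $\varphi$ with $\|\varphi\|_{L^{5/2}}=\sqrt{\cD}\le1$, we find $\|\rho\|_{L^{5/3}}\le C\sqrt{\cD}$. The densities of the $g_n$ are thus bounded in $L^{5/3}$, which embeds compactly in $H^{-1}$. Hence $\phi[g_n]\to U\gamma$ in $H^1$ and $\int g_n\phi[g_n]\to\langle\gamma,U\gamma\rangle$.

Third, the last term of \eqref{weak} must vanish. By the previous step and \eqref{apriori}, $\psi$ is bounded in $H^1$. That term is therefore at most $C_\zeta\|f-f_0\|_{L^2}$. This is $O(h^{1/2})$, since $f-f_0$ is bounded and is $O(h)$ in $L^1$. The rest of the proof is unchanged.

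\end{document}
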